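\documentclass[a4paper]{article}
\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{corollary}{Corollary}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\out}{out}
\DeclareMathOperator{\lf}{left}
\DeclareMathOperator{\rt}{right}

\title{Near-Linear Time All-Sinks Maximum Flow\\ for Directed Apex Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be an $n$-vertex digraph with non-negative real capacities that becomes planar when a given set of $O(1)$ vertices is removed. We show how to compute the maximum flow value from a fixed source to each other vertex in $O(n\log^3 n)$ total deterministic time. A near-linear bound was known for planar digraphs, but with even one additional vertex the best bound we are aware of is that of one maximum flow computation per sink. It follows that all-pairs maximum flow values in these graphs take $O(n^2\log^3 n)$ time, and that all min-marginals of a binary submodular Markov random field on a planar graph take $O(n\log^3 n)$ time. All three bounds are optimal up to logarithmic factors. The result extends to clique-sums of such graphs.
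\end{abstract}

\section{Introduction}\label{sec:intro}
Computing maximum flow values for many pairs of vertices is a basic way to measure the connectivity of a network. In an undirected graph, a Gomory--Hu tree encodes all of these values. Digraphs have no such tree, and the problem is hard even with a fixed source $s$. In the \emph{all-sinks} problem we ask for the maximum flow value $\lambda(s,t)$ for every $t\neq s$. Under the Strong Exponential Time Hypothesis, this has no $O(n^{2-\varepsilon})$ time algorithm in sparse digraphs, and the all-pairs problem has no $O(n^{3-\varepsilon})$ time algorithm~\cite{KT}.

Planar digraphs are an exception: {\L}\k{a}cki, Nussbaum, Sankowski and Wulff-Nilsen~\cite{LNSW} solved the all-sinks problem for them in $O(n\log^3n)$ time. Their result, however, does not cover a planar network with limited supplies at many vertices. Such supplies are modelled by a super-source, which destroys planarity. The resulting graph is an \emph{apex graph}. More generally, a graph is \emph{$k$-apex} if it can be made planar by deleting at most $k$ vertices.

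The same problem arises in computer vision. A binary labeling of the pixels of an image that minimizes a submodular energy is a minimum cut in a grid with two additional vertices. The \emph{min-marginal} of a pixel and a label is the least energy of a labeling in which the pixel has that label. Min-marginals measure the confidence in a solution~\cite{KohliTorr,TA}, and each one is another minimum cut value.

We show that all of these values can be found in near-linear total time. Thus a constant number of apices, and in particular an arbitrary number of sources and sinks in the plane, leaves the all-sinks problem as easy as in planar graphs, up to logarithmic factors.

\subsection{Related work on planar flows with many terminals}
A single maximum flow in a planar digraph takes $O(n\log n)$ time~\cite{BK}. Miller and Naor~\cite{MN} raised the problem of computing one maximum flow with many sources and sinks, and Borradaile, Klein, Mozes, Nussbaum and Wulff-Nilsen~\cite{BKMNW} solved it in $O(n\log^3n)$ time. Gawrychowski and Karczmarz~\cite{GK} improved this bound, and that of~\cite{LNSW}, by a factor of $(\log\log n)^2$. Karczmarz~\cite{Kar} gave maximum flow oracles for planar digraphs.

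Beyond planar graphs, all-pairs values take $O(n^2)$ time for bounded treewidth~\cite{ACZ}. Chambers and Eppstein~\cite{CE} compute a single flow in $O(n\log n)$ time in graphs that exclude a single-crossing minor, given a clique-sum decomposition. In general digraphs with polynomially bounded integer capacities, a single flow now takes almost-linear~\cite{CKL}, and even near-linear~\cite{NL}, expected time.

For the all-sinks problem in apex graphs, running any single-flow algorithm once per sink takes at least quadratic time. Kohli and Torr~\cite{KohliTorr} compute min-marginals by reusing the flow from one cut computation in the next. This is fast in practice, but we know of no subquadratic worst-case bound for either problem.

\subsection{Our contributions}
Our main result is the following. All algorithms in this paper are deterministic and only add, subtract and compare input numbers.

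\begin{theorem}\label{thm:apex}
Let $G$ be a simple $n$-vertex digraph with non-negative real capacities, given with a source $s$ and a set of $k$ vertices whose removal makes $G$ planar. The values $\lambda(s,t)$ for all $t\neq s$ can be computed in $O(2^kn(k+\log^3n))$ time.
\end{theorem}

We derive it from a statement about energies. A \emph{face energy} on a plane triangulation $T$ is a function
\[
\Phi(X)=\sum_{\tau}f_\tau(X\cap V(\tau)),\qquad X\subseteq V(T),
\]
where $\tau$ ranges over the faces of $T$ and each $f_\tau$ is a real submodular function on the subsets of the three vertices of $\tau$.

\begin{theorem}\label{thm:energy}
Given a face energy $\Phi$ on an $n$-vertex plane triangulation, the values $\min\{\Phi(X): X\cap V(\tau)=Z\}$, for all faces $\tau$ and all $Z\subseteq V(\tau)$, can be computed in $O(n\log^3n)$ time.
\end{theorem}

\begin{corollary}\label{cor:main}
For fixed $k$, and with the apices given, we can compute
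\begin{enumerate}
\item all-pairs maximum flow values in a $k$-apex digraph in $O(n^2\log^3n)$ time,
\item all vertex and edge min-marginals of a binary energy with arbitrary vertex terms and submodular edge terms on a planar graph in $O(n\log^3n)$ time,
\item for a $k$-apex digraph $G$ and fixed $s,t$, the maximum $st$-flow value in $G-e$ for every arc $e$, in $O(n\log^3n)$ total time.
\end{enumerate}
\end{corollary}

The third item is the arc vitality problem of Ausiello et al.~\cite{AFLR}; here it includes planar networks with many sources and sinks.

Theorem~\ref{thm:apex} also extends to clique-sums. In a tree decomposition, an \emph{adhesion set} is the intersection of two adjacent bags. The \emph{torso} of a bag is the undirected graph it induces, with a clique added on each of its adhesion sets.

\begin{theorem}\label{thm:sums}
Suppose that a capacitated simple digraph is given with a tree decomposition whose bags are non-empty and have total size $N$, and that each bag comes with at most $k$ vertices whose removal makes its torso planar. Then the all-sinks problem can be solved in $2^{O(k)}\cdot O(N\log^3N)$ time.
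\end{theorem}

Decompositions with $k=O(1)$ and $N=O(n)$ exist, for example, for all graphs that exclude $K_5$, $K_{3,3}$ or another fixed single-crossing graph as a minor~\cite{RS}. We do not handle graphs of bounded genus or general minor-free graphs.

\paragraph*{Techniques}
We summarize the energy inside a cycle of length $b$ by $b$ supplies on the cycle and the $b\times b$ dual distance table of a planar network that has no supplies in its interior. The summary is exact for all $2^b$ labelings of the cycle, however many sources and sinks the cycle encloses. Two adjacent summaries can be merged in $O(b^2\log^2b)$ time without looking inside either of them. The same operation therefore computes summaries of small regions and of their complements.

The merge builds on the procedure of Borradaile et al.~\cite{BKMNW} for moving excess along a path, which combines Hassin's method~\cite{Hassin} with the shortest path algorithm of Fakcharoenphol and Rao~\cite{FR}. Pushing flow to nested boundaries is also the plan of~\cite{LNSW}, where it relies on the source lying in a single hole of each piece. Our summaries remove that restriction.

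Section~\ref{sec:prelim} collects definitions and tools. Section~\ref{sec:alg} proves all of the results above from a merging lemma, which is proved in Section~\ref{sec:merge}. Appendix~\ref{app:decomp} constructs the decomposition that determines the order of the merges.

\section{Preliminaries}\label{sec:prelim}
For a function $\beta$ on vertices we write $\beta(X)=\sum_{v\in X}\beta(v)$. A set function $f$ is \emph{submodular} if $f(X)+f(Y)\geq f(X\cap Y)+f(X\cup Y)$ for all $X,Y$. Submodularity is preserved by sums, by fixing the membership of an element, and by minimizing over the membership of an element.

A \emph{network} is a multigraph in which each edge consists of two opposite \emph{darts} and each dart $d$ has a capacity $c(d)\geq0$. For a vertex set $Y$ of a network or digraph, $c(Y)$ is the total capacity leaving $Y$. This function is submodular, and $\lambda(s,t)=\min\{c(Y):s\in Y,\ t\notin Y\}$.

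A \emph{pseudoflow} is a function $\psi\leq c$ on darts that takes opposite values on opposite darts. Let $\out_\psi(v)$ be the sum of $\psi$ over the darts leaving $v$. The residual capacities $c_\psi=c-\psi$ are non-negative and satisfy
\begin{equation}\label{eq:residual}
c_\psi(Y)=c(Y)-\out_\psi(Y)\qquad\text{for every vertex set }Y.
\end{equation}

\subsection{Disk networks and duality}
A \emph{disk network} is a connected network $N$, drawn without crossings in a closed disk, that meets the boundary circle exactly in a set $B$ of at least two vertices. These are its \emph{terminals}. For $X\subseteq B$ let
\[
g_N(X)=\min\{c(Y):Y\cap B=X\}.
\]

The faces of $N$ are the components of the disk minus the drawing. The terminals cut the circle into $|B|$ arcs. Since $N$ is connected, these arcs lie in distinct faces, which we call \emph{gaps}. An \emph{interval} is a non-empty proper subset $I\subset B$ of consecutive terminals. Looking from $I$ into the disk, we denote the gaps at its left and right ends by $\ell(I)$ and $r(I)$. For a single terminal we write $\ell(v)$ and $r(v)$. Note that $\ell(B\setminus I)=r(I)$ and $r(B\setminus I)=\ell(I)$.

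The \emph{dual} $N^*$ has a node for each face. For each dart $d$ it has an arc of length $c(d)$ from the face $\lf(d)$ on its left to the face $\rt(d)$ on its right. It is a strongly connected plane digraph with all gaps on one face. We write $\dist$ for distances in $N^*$, and use the classical duality for $st$-planar networks.

\begin{lemma}[see \cite{Hassin}]\label{lem:duality}
For every interval $I$ we have $g_N(I)=\dist(\ell(I),r(I))$.
\end{lemma}

A function $\pi$ on faces is a \emph{feasible potential} if $\psi(d):=\pi(\rt(d))-\pi(\lf(d))$ is at most $c(d)$ for each dart $d$. Then $\psi$ is a pseudoflow. Its sum around a vertex telescopes, so
\begin{equation}\label{eq:out}
\out_\psi(v)=\begin{cases}\pi(r(v))-\pi(\ell(v))&\text{if }v\in B,\\0&\text{otherwise.}\end{cases}
\end{equation}

\subsection{Dense distance graphs}
We use the algorithm of Fakcharoenphol and Rao in the version of Kaplan et al., which supports reduced lengths. The same version is used in \cite[Section~3]{BKMNW} and \cite[Section~2.4]{LNSW}.

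\begin{lemma}[\cite{FR,KMNS}]\label{lem:fr}
For $i=1,2$, let $D_i$ be a stored table of the distances among some nodes on one face of a plane digraph, listed in cyclic order. Let $b$ be the total number of these nodes. Suppose we are given a function $\pi$ on them such that all reduced lengths $D_i[x,y]+\pi(x)-\pi(y)$ are non-negative, and $O(b)$ further arcs of non-negative length between them. In the digraph formed by the two reduced tables and these arcs, single-source distances can be computed in $O(b\log^2b)$ time.
\end{lemma}

\subsection{Regions and decompositions}
\paragraph*{Assumptions about triangulations}
All triangulations are simple, have at least four vertices and are drawn on the sphere. Any simple planar graph can be extended to such a triangulation in linear time, by adding edges and, if necessary, up to four vertices. The dual $T^*$ of a triangulation $T$ is cubic and $3$-connected.

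\medskip
A \emph{region} $R$ is a set of faces of $T$. It is \emph{connected} if it induces a connected subgraph of $T^*$. Let $V(R)$ be the set of vertices on its faces, and let $\partial R$ be the set of edges with exactly one side in $R$. We call $R$ a \emph{disk} if both $R$ and its complement are non-empty and connected. In that case $\partial R$ is a minimal cut of $T^*$, and hence a simple cycle of $T$. We denote its vertex set by $B(R)$, and we represent a disk by this cycle, oriented with the disk on its left.

\begin{lemma}\label{lem:decomp}
For an $n$-vertex triangulation, we can compute in $O(n\log n)$ time a sequence of disks such that
\begin{enumerate}
\item each disk is a single face or is specified as the disjoint union $R_1\cup R_2$ of two earlier disks,
\item the complement of every face occurs in the sequence,
\item the sum of $(|\partial R_1|+|\partial R_2|)^2$ over all the unions is $O(n\log n)$.
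\end{enumerate}
\end{lemma}

Decompositions that use only disks go back to Seymour and Thomas~\cite{ST}, who minimize the largest boundary. We need to bound the sum of squares instead. The proof is in Appendix~\ref{app:decomp}.

\section{The all-sinks algorithm}\label{sec:alg}
Fix a face energy on a triangulation $T$. For a disk $R$ and $X\subseteq B(R)$, let
\[
F_R(X)=\min\Big\{\sum_{\tau\in R}f_\tau(Y\cap V(\tau)) : Y\subseteq V(R),\ Y\cap B(R)=X\Big\}.
\]
Given a disk network $N$ with terminals $B$, \emph{supplies} $\beta:B\to\mathbb R$ and a constant $\kappa$, we say that $(N,\beta,\kappa)$ \emph{represents} the function $X\mapsto\kappa-\beta(X)+g_N(X)$ on the subsets of $B$.

\begin{definition}
A \emph{summary} of a disk $R$ is a triple $(D,\beta,\kappa)$ for which there is a disk network $N$, its \emph{witness}, such that
\begin{enumerate}
\item $N$ is drawn in the closed disk covered by $R$ and has terminal set $B(R)$,
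\item $(N,\beta,\kappa)$ represents $F_R$,
\item $D$ is the table of distances in $N^*$ between the gaps of $N$.
\end{enumerate}
\end{definition}

The gaps correspond to the edges of $\partial R$, so a summary has size $O(|\partial R|^2)$. The witness may be large, but it appears only in the analysis. The following lemma, proved in Section~\ref{sec:merge}, is the core of the algorithm.

\begin{lemma}\label{lem:merge}
Let $R_1$ and $R_2$ be disjoint disks whose union is a disk, and let $b=|\partial R_1|+|\partial R_2|$. From summaries of $R_1$ and $R_2$ we can compute a summary of $R_1\cup R_2$ in $O(b^2\log^2b)$ time.
\end{lemma}

\subsection{Summaries of faces}
It is known that submodular functions of three variables can be expressed by cuts~\cite{KZ}. We need a planar form of this fact.

\begin{lemma}\label{lem:face}
A summary of a single face $\tau$ can be computed in constant time.
\end{lemma}
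\begin{proof}
Write $f=f_\tau$, $V(\tau)=[3]$ and $[i]=\{1,\ldots,i\}$. Put $\kappa=f(\emptyset)$ and $\beta(i)=f([i-1])-f([i])$. The function $h(X)=f(X)-\kappa+\beta(X)$ is submodular and has $h(\emptyset)=h([3])=0$. It is non-negative because, by submodularity,
\[
f(X)-\kappa=\sum_{i\in X}\big(f(X\cap[i])-f(X\cap[i-1])\big)\geq\sum_{i\in X}\big(f([i])-f([i-1])\big)=-\beta(X).
\]
Let $N$ be a star with a new center $z$ and capacities $c(i\to z)=h(\{i\})$ and $c(z\to i)=h([3]\setminus\{i\})$. For $\{i,j,l\}=[3]$, trying both sides for $z$ and using submodularity gives
\begin{align*}
g_N(\{i\})&=\min\{h(\{i\}),\ h(\{i,j\})+h(\{i,l\})\}=h(\{i\}),\\
g_N(\{i,j\})&=\min\{h(\{i\})+h(\{j\}),\ h(\{i,j\})\}=h(\{i,j\}).
\end{align*}
Also $g_N(\emptyset)=g_N([3])=0$. Thus $g_N=h$, and $(N,\beta,\kappa)$ represents $f$. The table $D$ is computed directly from the three-node dual.
\end{proof}

\subsection{Computing all marginals}
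We now prove Theorem~\ref{thm:energy}, using Algorithm~\ref{alg:main}.

\begin{algorithm}[ht]
\caption{All marginals of a face energy.}\label{alg:main}
\begin{algorithmic}[1]
\For{each disk $R$ in the sequence of Lemma~\ref{lem:decomp}}
  \State compute a summary of $R$ by Lemma~\ref{lem:face} or Lemma~\ref{lem:merge}
\EndFor
\For{each face $\tau$ and each $Z\subseteq V(\tau)$}
  \State $(D,\beta,\kappa)\gets$ the summary of the complement of $\tau$
  \State $g\gets0$ if $Z\in\{\emptyset,V(\tau)\}$, and $g\gets D[\ell(Z),r(Z)]$ otherwise
  \State report $f_\tau(Z)+\kappa-\beta(Z)+g$
\EndFor
\end{algorithmic}
\end{algorithm}

\paragraph*{Correctness}
Let $R$ be the complement of $\tau$. Then $V(R)=V(T)$ and $B(R)=V(\tau)$, so the required minimum is $f_\tau(Z)+F_R(Z)$. With three terminals, every non-empty proper subset is an interval. By Lemma~\ref{lem:duality}, the value $g$ therefore equals $g_N(Z)$ for the witness $N$. Hence $F_R(Z)=\kappa-\beta(Z)+g$.

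\paragraph*{Time complexity}
By Lemma~\ref{lem:merge} and the third property in Lemma~\ref{lem:decomp}, the merges take $O(n\log n)\cdot O(\log^2n)$ time in total. Everything else takes $O(n\log n)$ time. This proves Theorem~\ref{thm:energy}.

\subsection{From marginals to flows}
\begin{proof}[Proof of Theorem~\ref{thm:apex}]
Let $A$ consist of $s$ and the $k$ given vertices. Extend the undirected graph underlying $G-A$ to a triangulation $T$. For each of the at most $2^k$ sets $S$ with $s\in S\subseteq A$, consider $\Phi_S(X)=c(S\cup X)$ for $X\subseteq V(T)$, where $c$ is the cut function of $G$.

Each arc of $G$ contributes to $\Phi_S$ a submodular term that is constant, depends on one vertex of $T$, or depends on two adjacent vertices of $T$. Assigning each term to a face containing those vertices expresses $\Phi_S$ as a face energy, in $O((k+1)n)$ time. Theorem~\ref{thm:energy} then gives $\min\Phi_S$, as well as $\min\{\Phi_S(X):t\notin X\}$ for every $t\in V(T)$.

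For $t\notin A$, the value $\lambda(s,t)$ is the least of the latter quantities over all $S$. For $t\in A\setminus\{s\}$, it is the least value of $\min\Phi_S$ over all $S$ with $t\notin S$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
For the first item, apply Theorem~\ref{thm:apex} to every source. For the second, triangulate the graph, assign each term to a face and apply Theorem~\ref{thm:energy}.

For the third, add $t$ to $A$ in the proof above and use only the sets $S$ with $t\notin S$. For each arc $e=uv$, the endpoints outside $A$ lie on a common face. We therefore obtain
\[
M_e=\min\{c(Y):s,u\in Y,\ t,v\notin Y\},
\]
with $M_e=\infty$ if there is no such $Y$. Deleting $e$ lowers the capacity of these cuts by $c(e)$ and leaves all other $st$-cuts unchanged. The answer for $e$ is thus $\min\{\lambda(s,t),M_e-c(e)\}$.
\end{proof}

\subsection{Clique-sums}
We combine Theorem~\ref{thm:energy} with the standard two-pass dynamic program on a tree decomposition.

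\begin{proof}[Proof of Theorem~\ref{thm:sums}]
Add $s$ to every bag, and call $s$ and the given vertices of a bag its \emph{apices}. We first refine the decomposition.

In each bag with at least five non-apex vertices, extend the planar part of the torso to a triangulation and cut it along all its separating triangles. This gives, in linear time, a tree decomposition of linear total size into triangulations without separating triangles~\cite{Kant}. Replace the bag by this tree, adding the apices to each new bag. The non-apex part of an old adhesion set is a clique, so it lies in one of the new bags; attach the corresponding neighbor there. These bags can be located by sorting the cliques of the new triangulations, of which there are linearly many.

In a triangulation with at least five vertices and no separating triangle, there is no $K_4$ and every triangle is a face. So each bag now either has at most four non-apex vertices, or has a triangulation on its non-apex vertices in which the non-apex part of each adhesion set lies on a face. There are $O(N)$ bags, with $O(N)$ non-apex vertices in total. Assign each arc of the digraph to one bag containing both of its ends.

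Let $xy$ be an edge of the decomposition tree with adhesion set $W$. For $Z\subseteq W$, let $m_{x\to y}(Z)$ be the minimum, over vertex sets $Y$ with $Y\cap W=Z$, of the capacity of the arcs that leave $Y$ and are assigned to bags on $x$'s side of the edge. This \emph{message} is finite and submodular, and $|W|\leq k+5$.

Consider the cut function of the arcs assigned to a bag $x$, plus any of the messages into $x$. Once the membership of the apices is fixed, this sum either has at most four variables or is a face energy. By brute force or by Theorem~\ref{thm:energy}, applied once for each subset of the apices, we can therefore find its minimum subject to each labeling of each adhesion set of $x$. In the same way we find its minimum subject to $s\in Y$ and $t\notin Y$, for each $t\neq s$ in the bag.

Root the tree. In a bottom-up pass, use the messages from the children of $x$; this gives the message to its parent. In a top-down pass, use all messages into $x$. The minima are then minima of the full cut function $c$. In particular, for a child $y$ with adhesion set $W$ we obtain
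\[
m_{x\to y}(Z)=\min\{c(Y):Y\cap W=Z\}-m_{y\to x}(Z),
\]
and we obtain $\lambda(s,t)$ for every $t\neq s$ in the bag. Each bag is processed twice, which gives the stated time.
\end{proof}

\section{Merging two summaries}\label{sec:merge}
It remains to prove Lemma~\ref{lem:merge}. Gluing two witnesses does not yet give a witness of the union, since supplies on the shared boundary end up in the interior. We first show how to remove one terminal together with its supply. We then glue the two disks one edge at a time, removing each shared vertex while it is still on the boundary.

\subsection{Removing a terminal}
We send as much of the supply of a terminal as possible to the other terminals. Whatever remains lies behind a saturated cut, so it contributes only a constant. Negative supply is treated symmetrically.

\begin{lemma}\label{lem:remove}
Let $(N,\beta,\kappa)$ represent $F$, where $N$ has terminal set $B$ with $|B|\geq3$, and let $v\in B$. Put $(p,q)=(\ell(v),r(v))$ if $\beta(v)\geq0$, and $(p,q)=(r(v),\ell(v))$ otherwise. For faces $x$ and terminals $w$, define
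\begin{align*}
\mu&=\min\{|\beta(v)|,\dist(p,q)\}, & \sigma(x)&=\min\{\mu,\dist(p,x)\},\\
\beta'(w)&=\beta(w)-\sigma(r(w))+\sigma(\ell(w)), & \kappa'&=\kappa-\max\{\beta'(v),0\}.
\end{align*}
Then $\sigma$ is a feasible potential. Let $\psi$ be its pseudoflow, and let $N'$ be $N$ with capacities $c_\psi$ and with $v$ moved into the interior of the disk. With $\beta'$ restricted to $B\setminus\{v\}$, the triple $(N',\beta',\kappa')$ represents
\[
F'(X)=\min\{F(X),F(X\cup\{v\})\},\qquad X\subseteq B\setminus\{v\}.
\]
\end{lemma}
\begin{proof}
The function $\dist(p,\cdot)$ is feasible by the triangle inequality. Truncating it at $\mu$ preserves feasibility because capacities are non-negative.

By \eqref{eq:residual} and \eqref{eq:out}, every vertex set $Y$ satisfies $c(Y)-\beta(Y\cap B)=c_\psi(Y)-\beta'(Y\cap B)$. Fix $X\subseteq B\setminus\{v\}$ and call $Y$ \emph{admissible} if $Y\cap(B\setminus\{v\})=X$. Then
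\[
F'(X)=\kappa-\beta'(X)+\min_{Y\text{ admissible}}\big(c_\psi(Y)-\beta'(v)\cdot[v\in Y]\big).
\]
Since $g_{N'}(X)$ is the minimum of $c_\psi$ over admissible sets, it suffices to show that the displayed minimum equals $g_{N'}(X)-\max\{\beta'(v),0\}$. This is clear if $\beta'(v)=0$.

Otherwise, note that $\sigma(p)=0$ and $\sigma(q)=\mu$, so $\beta'(v)$ is obtained by moving $\beta(v)$ towards zero by $\mu\leq|\beta(v)|$. Thus $\beta'(v)$ has the same sign as $\beta(v)$, and $\mu=\dist(p,q)$.

Suppose that $\beta'(v)>0$. By Lemma~\ref{lem:duality}, some set $Z$ has $Z\cap B=\{v\}$ and $c(Z)=\mu$. As $\out_\psi(Z)=\out_\psi(v)=\mu$, we have $c_\psi(Z)=0$. If $Y$ is admissible, then so is $Y\cup Z$, and $c_\psi(Y\cup Z)\leq c_\psi(Y)$ by submodularity and non-negativity. So some admissible minimizer of $c_\psi$ contains $v$, and the displayed minimum is $g_{N'}(X)-\beta'(v)$.

Suppose that $\beta'(v)<0$. By Lemma~\ref{lem:duality} for the interval $B\setminus\{v\}$, some set $Z$ has $Z\cap B=B\setminus\{v\}$ and $c(Z)=\mu$. As $\out_\psi(Z)=-\out_\psi(v)=\mu$, again $c_\psi(Z)=0$. If $Y$ is admissible, then so is $Y\cap Z$, and $c_\psi(Y\cap Z)\leq c_\psi(Y)$. So some admissible minimizer of $c_\psi$ avoids $v$, and the displayed minimum is $g_{N'}(X)$.
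\end{proof}

The new supplies and the new constant depend only on the values of $\sigma$ at the gaps. This is what allows us to work without the witness.

\subsection{Gluing along a path}
Let $R_1$, $R_2$ and $R=R_1\cup R_2$ be as in Lemma~\ref{lem:merge}.

\begin{lemma}\label{lem:theta}
The cycles $\partial R_1$ and $\partial R_2$ intersect in exactly a path $u_0,\ldots,u_m$ with $m\geq1$. Deleting the edges and inner vertices of this path from their union leaves $\partial R$.
\end{lemma}
\begin{proof}
Since $R$ is connected, the two cycles share an edge, so their union $\Theta$ is $2$-connected. The regions $R_1$, $R_2$ and the complement of $R$ are connected, and the edges of $\Theta$ are exactly those between different ones of these regions. So $\Theta$ has three faces, and by Euler's formula it has one more edge than vertices. Its ear decomposition is therefore a cycle with one ear. That is, $\Theta$ consists of three internally disjoint paths between two vertices, and each face is bounded by two of them.
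\end{proof}

A vertex of $V(R_1)\cap V(R_2)$ lies on both cycles, and hence on this path. Therefore, for $X\subseteq B(R)$,
\begin{equation}\label{eq:union}
F_R(X)=\min_{U\subseteq\{u_1,\ldots,u_{m-1}\}}\ \sum_{i=1}^{2}F_{R_i}\big((X\cup U)\cap B(R_i)\big).
\end{equation}

Let $(D_i,\beta_i,\kappa_i)$ be the given summaries, and let $N_1$ and $N_2$ be disjoint copies of their witnesses. Let $p_j$ and $q_j$ be the gaps of $N_1$ and $N_2$, respectively, at the edge $u_{j-1}u_j$.

For $1\leq j\leq m$, glue the two closed disks along the subpath $u_0,\ldots,u_j$ only. The result is again a closed disk. It contains the disk network $M_j$ obtained from $N_1$ and $N_2$ by identifying the two copies of each of $u_0,\ldots,u_j$. By construction:
\begin{enumerate}
\item The terminals of $M_j$ are those of $N_1$ and $N_2$, except $u_1,\ldots,u_{j-1}$. Each of $u_{j+1},\ldots,u_m$ is still present in two copies.
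\item The dual $M_j^*$ is obtained from $N_1^*$ and $N_2^*$ by identifying $p_a$ with $q_a$ for all $a\leq j$. The other gaps of $N_1$ and $N_2$ are the gaps of $M_j$.
\item For $j<m$, the two gaps at $u_j$ are $p_{j+1}$ and $q_{j+1}$. We obtain $M_{j+1}$ from $M_j$ by moving $u_j$ into the interior and identifying the two copies of $u_{j+1}$.
\end{enumerate}

Regard $F_{R_1}+F_{R_2}$ as a function on the subsets of the disjoint union of the two terminal sets. Let $F_j$ be obtained from it by requiring the two copies of each of $u_0,\ldots,u_j$ to agree, and then minimizing over the membership of $u_1,\ldots,u_{j-1}$. This is a function on the sets of terminals of $M_j$, and $F_m=F_R$ by \eqref{eq:union}.

\subsection{Handling a merge}
For $j=1,\ldots,m$ we maintain supplies $\beta$ on the terminals of $M_j$, a constant $\kappa$, and a function $\pi$ on the faces of $N_1$ and $N_2$. The \emph{current capacity} of a dart $d$ of $N_i$ is
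\[
c(d)+\pi(\lf(d))-\pi(\rt(d)),
\]
where the faces are taken in $N_i$. We do not require $\pi(p_a)=\pi(q_a)$. The algorithm stores $\pi$ only at the $b$ gaps of $N_1$ and $N_2$; its other values are used only in the analysis. The invariant is:
\begin{quote}
The current capacities are non-negative, and with these capacities $(M_j,\beta,\kappa)$ represents $F_j$.
\end{quote}

Let $K_j$ be the following digraph on the $b$ gaps. For gaps $x,y$ of the same network $N_i$, it has an arc $xy$ of length $D_i[x,y]+\pi(x)-\pi(y)$. For each $a\leq j$, it has arcs of length zero in both directions between $p_a$ and $q_a$. This digraph is never built explicitly.

\begin{lemma}\label{lem:distances}
If the current capacities are non-negative, then all arcs of $K_j$ have non-negative length, and distances in $K_j$ equal the corresponding distances in $M_j^*$ under the current capacities.
\end{lemma}
\begin{proof}
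Passing to the current capacities adds $\pi(x)-\pi(y)$ to the length of every path from $x$ to $y$ in $N_i^*$. So $D_i[x,y]+\pi(x)-\pi(y)$ is the current distance from $x$ to $y$ in $N_i^*$, and it is non-negative. Hence every path in $K_j$ expands to a walk of the same length in $M_j^*$. Conversely, a path in $M_j^*$ between nodes of $K_j$ splits at the identified nodes into paths between gaps of $N_1^*$ or of $N_2^*$. These give a walk in $K_j$ that is no longer.
\end{proof}

\begin{algorithm}[ht]
\caption{Merging two summaries.}\label{alg:merge}
\begin{algorithmic}[1]
\State $\pi\gets0$; $\kappa\gets\kappa_1+\kappa_2$; give each terminal of $N_i$ its supply under $\beta_i$
\State identify the two copies of $u_0$, and those of $u_1$, adding their supplies
\For{$j=1,\ldots,m-1$}
  \State choose $(p,q)$ as in Lemma~\ref{lem:remove} for the terminal $u_j$ of $M_j$
  \State compute the distances from $p$ in $K_j$, and from them $\mu$, $\sigma$ at the gaps, $\beta'$ and $\kappa'$
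  \State $\pi\gets\pi+\sigma$; $\beta\gets\beta'$; $\kappa\gets\kappa'$; remove $u_j$ from the terminals
  \State identify the two copies of $u_{j+1}$, adding their supplies
\EndFor
\State $D\gets$ the distances in $K_m$ between all gaps of $M_m$
\State \Return $(D,\beta,\kappa)$
\end{algorithmic}
\end{algorithm}

\paragraph*{Correctness}
The procedure is given in Algorithm~\ref{alg:merge}. Identifying two terminals and adding their supplies restricts the represented function to the sets that contain both or neither of them. Cut capacities and supplies are additive over $N_1$ and $N_2$, so the invariant holds for $j=1$.

Assume it holds for some $j<m$. The network $M_j$ has at least four terminals: $u_0$, $u_j$ and two copies of $u_{j+1}$. By Lemma~\ref{lem:distances}, iteration $j$ computes exactly the quantities of Lemma~\ref{lem:remove} for $M_j$ with its current capacities. Each face of $N_1$ or $N_2$ lies in one face of $M_j$, so $\sigma$ is also a function on the faces of $N_1$ and $N_2$. Adding it to $\pi$ subtracts the pseudoflow $\psi$ from the current capacities. By Lemma~\ref{lem:remove}, the capacities remain non-negative, and the new triple represents $F_j$ minimized over the membership of $u_j$. After the copies of $u_{j+1}$ are identified, it represents $F_{j+1}$.

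At the end, $(M_m,\beta,\kappa)$ represents $F_R$. The network $M_m$ is drawn in the disk covered by $R$ and has terminal set $B(R)$. By Lemma~\ref{lem:distances}, $D$ is its table of distances between gaps. So $M_m$, with its current capacities, is a witness for the output.

\paragraph*{Time complexity}
The loop performs $m-1<b$ single-source computations, and the table $D$ needs fewer than $b$ more. Each takes $O(b\log^2b)$ time by Lemma~\ref{lem:fr}, and the remaining work is $O(b)$ per iteration. The total is $O(b^2\log^2b)$, which proves Lemma~\ref{lem:merge}.

\begin{thebibliography}{99}
\bibitem{ACZ} S.~R. Arikati, S.~Chaudhuri and C.~D. Zaroliagis. All-pairs min-cut in sparse networks. \emph{J. Algorithms}, 1998.
\bibitem{AFLR} G.~Ausiello, P.~G. Franciosa, I.~Lari and A.~Ribichini. Max flow vitality in general and $st$-planar graphs. arXiv:1710.01965.
\bibitem{BK} G.~Borradaile and P.~N. Klein. An $O(n\log n)$ algorithm for maximum $st$-flow in a directed planar graph. \emph{J. ACM}, 2009.
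\bibitem{BKMNW} G.~Borradaile, P.~N. Klein, S.~Mozes, Y.~Nussbaum and C.~Wulff-Nilsen. Multiple-source multiple-sink maximum flow in directed planar graphs in near-linear time. \emph{FOCS}, 2011. arXiv:1105.2228.
\bibitem{CE} E.~W. Chambers and D.~Eppstein. Flows in one-crossing-minor-free graphs. \emph{J. Graph Algorithms Appl.}, 2013.
\bibitem{CKL} L.~Chen, R.~Kyng, Y.~P. Liu, R.~Peng, M.~Probst Gutenberg and S.~Sachdeva. Maximum flow and minimum-cost flow in almost-linear time. \emph{FOCS}, 2022.
\bibitem{FR} J.~Fakcharoenphol and S.~Rao. Planar graphs, negative weight edges, shortest paths, and near linear time. \emph{J. Comput. Syst. Sci.}, 2006.
\bibitem{GK} P.~Gawrychowski and A.~Karczmarz. Improved bounds for shortest paths in dense distance graphs. \emph{ICALP}, 2018. arXiv:1602.07013.
\bibitem{Hassin} R.~Hassin. Maximum flow in $(s,t)$ planar networks. \emph{Inf. Process. Lett.}, 1981.
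\bibitem{Kant} G.~Kant. A more compact visibility representation. \emph{Int. J. Comput. Geom. Appl.}, 1997.
\bibitem{KMNS} H.~Kaplan, S.~Mozes, Y.~Nussbaum and M.~Sharir. Submatrix maximum queries in Monge matrices and Monge partial matrices, and their applications. \emph{SODA}, 2012.
\bibitem{Kar} A.~Karczmarz. Max $s,t$-flow oracles and negative cycle detection in planar digraphs. \emph{SODA}, 2024. arXiv:2311.01094.
\bibitem{KohliTorr} P.~Kohli and P.~H.~S. Torr. Measuring uncertainty in graph cut solutions. \emph{Comput. Vis. Image Underst.}, 2008.
\bibitem{KZ} V.~Kolmogorov and R.~Zabih. What energy functions can be minimized via graph cuts? \emph{IEEE Trans. Pattern Anal. Mach. Intell.}, 2004.
\bibitem{KT} R.~Krauthgamer and O.~Trabelsi. Conditional lower bounds for all-pairs max-flow. \emph{ACM Trans. Algorithms}, 2018.
\bibitem{LNSW} J.~{\L}\k{a}cki, Y.~Nussbaum, P.~Sankowski and C.~Wulff-Nilsen. Single source -- all sinks max flows in planar digraphs. \emph{FOCS}, 2012. arXiv:1210.4811.
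\bibitem{LEC} A.~Lempel, S.~Even and I.~Cederbaum. An algorithm for planarity testing of graphs. \emph{Theory of Graphs}, 1967.
\bibitem{NL} Maximum flow and minimum-cost flow in near-linear time. arXiv:2612.21496, 2026.
\bibitem{Miller} G.~L. Miller. Finding small simple cycle separators for 2-connected planar graphs. \emph{J. Comput. Syst. Sci.}, 1986.
\bibitem{MN} G.~L. Miller and J.~Naor. Flow in planar graphs with multiple sources and sinks. \emph{SIAM J. Comput.}, 1995.
\bibitem{RS} N.~Robertson and P.~D. Seymour. Excluding a graph with one crossing. \emph{Graph Structure Theory}, 1993.
\bibitem{ST} P.~D. Seymour and R.~Thomas. Call routing and the ratcatcher. \emph{Combinatorica}, 1994.
\bibitem{TA} D.~Tarlow and R.~P. Adams. Revisiting uncertainty in graph cut solutions. \emph{CVPR}, 2012.
\end{thebibliography}

\appendix
\section{Constructing the decomposition}\label{app:decomp}
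To prove Lemma~\ref{lem:decomp}, we build a recursive decomposition into connected regions by the usual method of alternating separator weights~\cite{FR}, and then extract disks from it.

We use Miller's theorem~\cite{Miller} in the following form. Consider a $2$-connected plane graph with $\nu$ vertices and faces of bounded size. Give its faces non-negative weights of total $W$, none exceeding $2W/3$. Then a simple cycle of length $O(\sqrt\nu)$ with weight at most $2W/3$ on each side can be found in linear time.

\begin{lemma}\label{lem:split}
Let $P$ be a connected region with at least two faces, whose faces have weights in $\{0,1,2,3\}$ of total $W$. In $O(|P|)$ time we can partition $P$ into two non-empty connected regions with $O(\sqrt{|P|})$ edges between them. Each has weight at most $3W/4+3$, and at most $3W/4$ if $W\geq12$.
\end{lemma}
\begin{proof}
The graph $\Gamma=T^*[P]$ is simple and connected, with degrees at most three. If $W<12$, split off a leaf of a spanning tree; here $W\leq3W/4+3$. Otherwise every node has weight at most $W/4$. If some bridge of $\Gamma$ has weight at most $3W/4$ on both sides, split there.

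In the remaining case, each bridge has a \emph{light} side of weight less than $W/4$. Direct each bridge away from its light side, and let $Z$ be a sink of the tree of $2$-edge-connected components. Add the weight of each light side attached to $Z$ to the node where it is attached. If $Z$ were a single node, the total weight would be less than $W/4+3W/4$. So $Z$ has several nodes, and it is $2$-connected because its degrees are at most three. Each of its nodes meets at most one bridge, and so now has weight at most $W/2$.

Take the planar dual of $Z$ and subdivide each edge. This graph is $2$-connected and has $O(|P|)$ vertices. Its faces have size at most six and correspond to the nodes of $Z$. Miller's theorem gives a simple cycle in it, which corresponds to a minimal edge cut of $Z$. Both sides of that cut are connected. Reattaching the light sides gives the required partition.
\end{proof}

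\paragraph*{Pieces and holes}
A \emph{hole} of a connected region $P$ is a connected component of its complement. Every hole is adjacent to $P$, so the complement of a hole is connected. Thus holes are disks, and their boundaries partition $\partial P$. If $P$ is split into connected regions $P_1$ and $P_2$, the holes of $P_1$ are
\begin{enumerate}
\item the holes of $P$ that are not adjacent to $P_2$, and
\item one new hole, consisting of $P_2$ and the holes of $P$ adjacent to $P_2$.
\end{enumerate}

Starting with the set of all faces, apply Lemma~\ref{lem:split} recursively until single faces remain. Call the resulting regions \emph{pieces}. In a piece $P$ at depth $d$, the weight of a face is
\begin{itemize}
\item one, if $d\equiv0\pmod3$,
\item the number of its edges in $\partial P$, if $d\equiv1\pmod3$,
\item the number of its marked edges, if $d\equiv2\pmod3$, where we mark one boundary edge of each hole of $P$.
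\end{itemize}
The first rule makes the depth $O(\log n)$. The number $h$ of holes grows by at most one per level, and at every third level it becomes at most $3h/4+4$. So every piece has $O(1)$ holes. The boundaries and sizes of the holes can be updated in $O(|P|)$ time per split. Pieces at the same depth are disjoint, so the construction takes $O(n\log n)$ time.

Next we bound the boundaries. In a split of $P$, let $x_i$ be the number of edges of $\partial P$ on faces of $P_i$. Then $x_1+x_2=|\partial P|$ and $|\partial P_i|=x_i+O(\sqrt{|P|})$. We always have $x_1^2+x_2^2\leq|\partial P|^2$. If $d\equiv1\pmod3$, then
\[
x_1^2+x_2^2\leq\big(\tfrac34|\partial P|+3\big)|\partial P|\leq\tfrac34|\partial P|^2+9|P|.
\]
Let $L_d$ be the Euclidean norm of the vector of boundary sizes at depth $d$. The pieces at each depth have $O(n)$ faces in total. The triangle inequality therefore gives $L_{d+1}\leq L_d+O(\sqrt n)$ for all $d$, and $L_{d+1}\leq\frac{\sqrt3}{2}L_d+O(\sqrt n)$ for $d\equiv1\pmod3$. Since $L_0=0$, we get $L_d=O(\sqrt n)$, and so
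\begin{equation}\label{eq:squares}
\sum_{\text{pieces }P}|\partial P|^2=O(n\log n).
\end{equation}

\paragraph*{From pieces to disks}
Consider a split of $P$ into $P_1$ and $P_2$. A hole of $P$ is \emph{shared} if it is adjacent to both. Let $C_i$ consist of $P_i$ and the holes of $P$ adjacent to $P_i$ only. The \emph{parts} of the split are $C_1$, $C_2$ and the shared holes. There are $O(1)$ parts, and they partition the faces of $T$. Each $C_i$ is the complement of the new hole of $P_i$. So all parts are disks, and their boundaries lie in $\partial P_1\cup\partial P_2$.

Call a disk \emph{basic} if it is a hole of a piece or the complement of one. All parts are basic. So is the complement of each face, because $T^*$ is $2$-connected.

\begin{lemma}\label{lem:basic}
Every basic disk $R$ with more than one face is the complement of a part in a split that has at least three parts.
\end{lemma}
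\begin{proof}
Suppose first that $R$ is the complement of a hole $H$, and let $P$ be a deepest piece with hole $H$. If $P$ were a single face, then $R=P$. So $P$ is split. If $H$ were adjacent to only one child of $P$, it would be a hole of that child. Hence $H$ is shared, and it is a part distinct from $C_1$ and $C_2$.

Now suppose that $R$ is a hole, and let $P_1$ be a piece of least depth with hole $R$. The root has no holes, so $P_1$ has a parent and a sibling $P_2$. Then $R$ is the new hole of $P_1$, that is, the complement of $C_1$. If this split has at least three parts, we are done. Otherwise $R=C_2$, which is the complement of a hole of $P_2$, and the first case applies.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:decomp}]
Take a split with $j\geq3$ parts, and one of its parts $Q$. The adjacency graph of the parts is $2$-connected, since the complement of each part is connected. It therefore has an $st$-numbering that ends at $Q$~\cite{LEC}. This is an order $Q_1,\ldots,Q_j=Q$ in which every part other than the first and last has both an earlier and a later neighbor.

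For $i<j$, both $Q_1\cup\cdots\cup Q_i$ and its complement are then connected, so this union is a disk. We thus obtain the complement of $Q$ from the other parts by $O(1)$ unions of two disks. Every disk involved has its boundary in $\partial P_1\cup\partial P_2$.

List these unions for all such splits and all of their parts, together with all single faces. By Lemma~\ref{lem:basic}, the list contains every basic disk. In particular it contains every part used as an input, and the complement of every face. The proof of that lemma locates the entry for such a disk by a walk of $O(\log n)$ steps in the tree of pieces, and there are $O(n)$ disks to locate.

Each union has more faces than either of its inputs, so sorting the list by the number of faces gives a valid sequence. The third property follows from \eqref{eq:squares}, and the total time is $O(n\log n)$.
\end{proof}

\end{document}
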